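\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\tw}{tw}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{Treewidth and Pathwidth at Large Degree via Staircases\\
and the Limit of Local Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
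\maketitle

\begin{abstract}
Gaspers (2026) bounded the pathwidth of $n$-vertex graphs of average degree $d\ge11$ by
$(1-\frac4{d+1})n+o(n)$, and asked whether treewidth has a smaller worst-case
coefficient than pathwidth. We study both parameters for large $d$, in units of
$u=\frac{\ln d}{d}\,n$.

We prove that the treewidth and the pathwidth of the random graph of average degree $d$
are both $n-(2+\sqrt2+o_d(1))u$. The same argument shows that almost all graphs have
treewidth $n-(2+\sqrt2+o(1))\log_2n$. The upper bound holds for every random graph with
independent edges of small probability and expected degrees at most $d$, however the
probabilities are chosen. So $2+\sqrt2$ is the exact worst-case constant, for both
parameters, over sparse random subgraphs of arbitrary graphs.

Every graph of average degree $d$ has a path decomposition with three bags and width at
most $n-(2-o_d(1))u$, which can be found in polynomial time. We prove that no local
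algorithm guarantees a constant above $2$, even if it may use any finite decomposition
tree. Hence treewidth gains nothing over pathwidth at this order for random graphs, for
the worst independent-edge model, or for local algorithms. Over all graphs, we place
both constants in $[2,2+\sqrt2]$ but do not determine them.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

How many vertices of a sparse graph can a decomposition keep out of each of its bags?
We call this number, $n$ minus the size of the largest bag, the \emph{deficit} of the
decomposition. For small degrees, Gaspers~\cite{Gaspers} recently lowered the pathwidth
bounds of Fomin and H{\o}ie~\cite{FominHoie} and their successors by sweeping a threshold
through Gaussian labels. For large average degree $d$ his bounds come from deleting
vertices one at a time. They give deficit $\frac{4}{d+1}n-o(n)$, improving the constant
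$3.5$ of Edwards and McDermid~\cite{EdwardsMcDermid}. All these decompositions are
paths, and the last question of~\cite{Gaspers} is whether trees do better in the worst
case.

The right scale for the deficit at large degree is
\[
  u=u(n,d)=\frac{\ln d}{d}\,n .
\]
We determine the constant in front of $u$ in three settings: for random graphs, for the
worst random graph with independent edges of small probability, and for local
algorithms. In each setting, trees and paths have the same constant.

\subsection{Width bounds}\label{sec:intro-bounds}

All graphs are simple and have $n$ vertices unless stated otherwise. In our first
theorem an adversary chooses a probability for every pair of vertices, and the edges
are then drawn independently.

\begin{definition}[bounded random graphs]\label{def:bounded}
A random graph has \emph{intensities} $\ell_{xy}\ge0$ if its edges are independent and
each pair $xy$ is a non-edge with probability $e^{-\ell_{xy}}$. It is
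\emph{$(d,\lambda)$-bounded} if $\ell_{xy}\le\lambda$ for all pairs and
$\sum_y\ell_{xy}\le d$ for every vertex $x$.
\end{definition}

For small $\lambda$, an intensity is an edge probability up to a factor $1+O(\lambda)$,
so $d$ is essentially a bound on the expected degrees.

\begin{theorem}[independent edges]\label{thm:main}
For all $\eps,\lambda>0$ there are $c,d_0>0$ such that, whenever $d_0\le d\le\lambda n$,
each of the following holds with probability at least $1-e^{-cu}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:upper} If $G$ is any $(d,\lambda)$-bounded random graph, then
  $\pw(G)\le n-(2+\sqrt2-\eps)u$.
\item\label{it:lower} If $G=G(n,p)$ with $p=1-e^{-d/n}$, then
  $\tw(G)\ge n-(2+\sqrt2+\eps)u$.
\end{enumerate}
\end{theorem}

In this range $u\ge\ln(\lambda n)/\lambda$, so the failure probability tends to $0$ as
$n\to\infty$. The graph in~\ref{it:lower} is $(d,\lambda)$-bounded and $\tw\le\pw$.
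So the two parts match, and they give the following.

\begin{corollary}[random graphs]\label{cor:gnp}
Suppose that $np\to\infty$ and that $p$ is bounded away from $1$. With probability
tending to $1$, both $\tw(G(n,p))$ and $\pw(G(n,p))$ equal
\[
  n-\bigl(2+\sqrt2+o(1)\bigr)\frac{\ln(np)}{-\ln(1-p)} .
\]
\end{corollary}

Part~\ref{it:upper} assumes nothing about the girth, the expansion or the symmetry of
the model. For example, take any graph of maximum degree $D$ and keep each edge
independently with probability $\eta<1$. The theorem applies with
$d=-D\ln(1-\eta)$. In terms of $\bar d=\eta D$, the resulting graph has, for large $D$
and with high probability, a path decomposition of deficit at least
\begin{equation}\label{eq:percolation}
  (2+\sqrt2-\eps)\,\frac{\eta}{-\ln(1-\eta)}\cdot\frac{\ln\bar d}{\bar d}\,n .
\end{equation}
As $\eta\to0$ this becomes the value for $G(n,\bar d/n)$, so in that limit no host graph
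is worse than the complete graph. For small $\eps$, the constant
in~\eqref{eq:percolation} exceeds $2.46$ at $\eta=\frac12$ and exceeds $2$ for all
$\eta\le\frac23$.

Without any randomness in the graph we obtain the constant $2$.

\begin{theorem}[all graphs]\label{thm:all}
For every $\eps>0$ there is $d_0$ such that, for $d_0\le d\le n/d_0$, every graph of
average degree at most $d$ has a path decomposition with three bags and deficit at least
$(2-\eps)u$. It can be computed in deterministic polynomial time.
\end{theorem}

\begin{corollary}[worst case]\label{cor:worst}
For every $\eps>0$ there is $d_0$ such that, for $d_0\le d\le n/d_0$, the largest
treewidth and the largest pathwidth of a graph of maximum degree at most $d$ both lie
between $n-(2+\sqrt2+\eps)u$ and $n-(2-\eps)u$. The same holds for average degree at
most $d$.
\end{corollary}

\subsection{Algorithms and consequences}\label{sec:intro-algorithms}

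Can a more refined construction raise the constant of Theorem~\ref{thm:all}? In a
Gaussian sweep, each vertex finds its place in the decomposition by looking at random
variables in a ball around it. We show that no method of this kind can raise it.

\begin{definition}[local rules]\label{def:local}
A \emph{local rule} for degree $d$ consists of a finite tree $T$, a radius $R$, and a
measurable map that assigns a nonempty subtree of $T$ to each rooted ball of radius $R$
with a seed in $[0,1]$ at every vertex. The map depends only on the isomorphism type of
the seeded ball. On a graph with independent uniform seeds, the rule gives each vertex
$v$ a subtree $T_v$ and each node $t$ a bag $W_t=\{v:t\in T_v\}$. We require that, on
every graph of maximum degree at most $d$, these bags almost surely form a tree
decomposition. The \emph{load} of the rule is the supremum of $\E|W_t|/n$ over all such
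graphs and all nodes $t$.
\end{definition}

Both $T$ and $R$ may depend on $d$ in any way. A sweep through labels of bounded radius,
read at finitely many thresholds, is a local rule in which $T$ is a path. By Chebyshev's
inequality, every bag of a local rule is within $o(n)$ of its expected size with high
probability.

\begin{theorem}[local algorithms]\label{thm:local}
Let $\eps>0$ and let $d$ be a sufficiently large integer.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:local-upper} Some local rule, with $R=2$ and with $T$ a path on three
  nodes, has load at most $1-(2-\eps)\frac{\ln d}d$.
\item\label{it:local-lower} Every local rule has load at least
  $1-(2+\eps)\frac{\ln d}d$.
\end{enumerate}
\end{theorem}

Table~\ref{tab:constants} summarizes the results. By the standard dynamic program,
Theorem~\ref{thm:all} also solves Max $(r,2)$-CSP on constraint graphs of large average
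degree $d$ in time $r^{n-(2-\eps)u}$, up to polynomial factors, for every domain size
$r$. The corresponding exponent in~\cite{Gaspers} is $n-\frac4{d+1}n+o(n)$. Golovnev and
Kutzkov~\cite{GolovnevKutzkov} obtained $n-(1-\eps)u$ for Boolean domains, in polynomial
space. For fixed $d$ and $r$ and small scores, the recent refutations of the Exponential
Time Hypothesis discussed in~\cite{Gaspers} would supersede all three running times.
They have no bearing on the width bounds.

\begin{table}[tb]
\centering
\caption{The best deficit that can be guaranteed, in units of $u$, as $d\to\infty$.}
\label{tab:constants}
\smallskip
\begin{tabular}{@{}lccl@{}}
\toprule
Setting & Treewidth & Pathwidth & Reference\\
\midrule
$G(n,d/n)$ & $2+\sqrt2$ & $2+\sqrt2$ & Theorem~\ref{thm:main}\\
worst $(d,\lambda)$-bounded random graph & $2+\sqrt2$ & $2+\sqrt2$ & Theorem~\ref{thm:main}\\
local rules, on all graphs & $2$ & $2$ & Theorem~\ref{thm:local}\\
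all graphs & in $[2,2+\sqrt2]$ & in $[2,2+\sqrt2]$ & Corollary~\ref{cor:worst}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Evidence and scope}\label{sec:intro-scope}

No proof uses a computation. Apart from textbook facts, we use four published results,
which are stated in Section~\ref{sec:prelim}.

The results fall short of settling the question of~\cite{Gaspers} as posed. They do not
determine the worst-case constant over all graphs, and they do not exclude that it
differs for treewidth and pathwidth. They also say nothing new about small degrees such
as $3$.

\subsection{Related work}\label{sec:intro-related}

\emph{Widths of random graphs.} Kloks~\cite{Kloks} showed that random graphs of large
constant average degree have linear treewidth. Later work located the threshold for
linear treewidth~\cite{LeeLeeOum}, showed that the treewidth is $n-o(n)$ when
$np\to\infty$~\cite{WangEtAl}, and treated related
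parameters~\cite{PerarnauSerra,DoErdeKang}. We know of no earlier determination of the
second-order term of treewidth at any of these densities. Lower bounds are usually
derived from balanced separators, which cannot give the right constant
(Remark~\ref{rem:separators}).

The constant $2+\sqrt2$ itself is known from two other parameters. Kuang and
McDiarmid~\cite{KuangMcDiarmid} found it for the bandwidth of $G(n,p)$ with $p$ constant.
Kalinowski, Kam\v{c}ev and Sudakov~\cite{KKS} found it for the zero forcing number, for
$p$ from roughly $n^{-1/2}$ up to a constant. Both parameters are at least the pathwidth,
so the upper bound in Corollary~\ref{cor:gnp} is known in those ranges, and our
staircases are the triangular patterns behind these results. The new parts of
Theorem~\ref{thm:main} are the lower bound for all tree decompositions and the upper
bound for constant degree and for arbitrary edge probabilities. The device of amplifying
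a weak second moment bound by concentration is due to Frieze~\cite{Frieze}.

\emph{Holes and local algorithms.} A \emph{hole} is a pair of disjoint vertex sets with
no edge between them. Holes with sides of order $u$ come from the counting argument of
K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. For sparse bipartite graphs see
\cite{FeigeKogan,ASSW,Chakraborti}, where the best bounds are a factor $2$ apart.
Theorem~\ref{thm:all} is a short extension of that argument. Limits of local algorithms
were proved for independent sets by Gamarnik and Sudan~\cite{GamarnikSudan} and by Rahman
and Vir\'ag~\cite{RahmanVirag}. Our proof of Theorem~\ref{thm:local}\ref{it:local-lower}
adapts the sequence of overlapping solutions of Wein~\cite{Wein}, which Perkins and
Wang~\cite{PerkinsWang} applied to balanced independent sets in random bipartite graphs.
Tree decompositions require a version with three classes.

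\section{Technical overview}\label{sec:overview}

Two vertices that share no bag are non-adjacent. A decomposition is therefore a pattern
of non-edges, and the question is which patterns a graph must contain.

\paragraph{The density threshold.} In $G(n,d/n)$, a pattern on about $u$ vertices gains
a factor of about $d$ in the number of placements for each vertex. It loses a factor
$e^{-d/n}$ in probability for each required non-edge. The two effects balance when the
pattern has $u$ non-edges per vertex. So a pattern should appear if and only if all its
subpatterns have density below $u$.

\paragraph{Staircases.} A path decomposition of deficit $k$ arises from two sequences
$a_1,\dots,a_k$ and $b_1,\dots,b_k$ in which $a_ib_j$ is a non-edge whenever
$i+j\le k+1$. The densest part of this pattern uses about $k/\sqrt2$ vertices of each
sequence and has density about $\rho k$, where
\[
  \rho=1-\frac1{\sqrt2}=\frac1{2+\sqrt2}.
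\]
Section~\ref{sec:upper} embeds the pattern when $\rho k<u$. We orient its pairs so that
each vertex is responsible for fewer than $u$ of them. The second moment then depends
only on the total intensity for which each vertex is responsible, and this is why the
structure of the host does not matter.

\paragraph{Trees.} Section~\ref{sec:lower} shows that branching does not help: every tree
decomposition of deficit $k$ contains a pattern of density at least
$\lfloor\rho k\rfloor$. After normalization, the only feature of the tree that enters the
count is its number of small subtrees, and a path has the fewest. The resulting pattern
has too many possible shapes for a union bound, so we coarsen it to a bounded number of
vertex types.

\paragraph{Local rules.} A local rule can be deformed continuously by resampling its
seeds. This produces many solutions, each with a prescribed small set of new vertices.
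If every new vertex must avoid more than $u$ old ones, it costs more information than it
brings, and an entropy inequality fails (Section~\ref{sec:local}).

\section{Short proof of the bound for all graphs}\label{sec:warmup}

We write $N[A]$ for the set of vertices that lie in $A$ or have a neighbor in $A$.

\begin{lemma}[three bags]\label{lem:three}
If $(A,B)$ is a hole of $G$, then $N[A]$, $V(G)\setminus(A\cup B)$, $N[B]$ is a path
decomposition of $G$.
\end{lemma}

\begin{proof}
Edges that meet $A$ lie in the first bag, edges that meet $B$ in the third, and all
others in the second. A vertex of $A$ is only in the first bag and a vertex of $B$ only
in the third. Every other vertex is in the second bag, so its bags are consecutive.
\end{proof}

A uniformly random $s$-subset of an $N$-set avoids a given $x$-subset with probability
\[
  \psi_{N,s}(x)=\prod_{i=0}^{s-1}\Bigl(1-\frac{x}{N-i}\Bigr)_+ ,
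\]
where $z_+=\max\{z,0\}$. As a product of nonnegative, nonincreasing, convex functions of
the real variable $x\ge0$, the function $\psi_{N,s}$ is nonincreasing and convex. From
$1-z\ge e^{-z/(1-z)}$ we get
\begin{equation}\label{eq:psi}
  \psi_{N,s}(x)\ge\exp\Bigl(-\frac{sx}{N-s-x}\Bigr)\qquad(0\le x<N-s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\eps\le\frac1{10}$ and $s=\lceil(1-4\eps)u\rceil$. We find a decomposition of
deficit at least $2s$, which suffices after rescaling $\eps$. All estimates hold once
$d_0$ is large; note that $s/n$ and $d/n$ are then small and $u$ is large.

\emph{The first side.} Let $A$ be a uniformly random $s$-set and
$Y=V(G)\setminus N[A]$. Then $\pi_v=\Pr(v\in Y)=\psi_{n,s}(\deg v+1)$. By Jensen's
inequality and~\eqref{eq:psi},
\[
  \sum_v\pi_v\ge n\,\psi_{n,s}(d+1)\ge n\,d^{-1+3\eps}.
\]
Since $\pi_v$ is a nonincreasing function of $\deg v$, Chebyshev's sum inequality gives
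$\sum_v\pi_v\deg v\le d\sum_v\pi_v$. Hence
\[
  \E\sum_{y\in Y}\bigl((1+\eps)d-\deg y\bigr)\ \ge\ \eps d\cdot n\,d^{-1+3\eps}.
\]
Fix a set $A$ for which the sum is at least the right side. Then
\[
  |Y|\ge\frac{\eps}{1+\eps}\,n\,d^{-1+3\eps}\ge d^{\eps}s\ge2s,
  \qquad\sum_{y\in Y}\deg y\le(1+\eps)d\,|Y| .
\]

\emph{The second side.} Let $B$ be a uniformly random $s$-subset of $Y$, and put
$\beta=((1+\eps)d+1)/n$. The average of $|N[v]\cap Y|$ over all vertices $v$ is
$\frac1n\sum_{y\in Y}(\deg y+1)\le\beta|Y|$. By Jensen's inequality and~\eqref{eq:psi},
\[
  \E\,|V(G)\setminus N[B]|\ \ge\ n\exp\Bigl(-\frac{s\beta}{1-s/|Y|-\beta}\Bigr)
  \ \ge\ n\,d^{-1+2\eps}\ \ge\ 2s .
\]
Fix a set $B$ with $|V(G)\setminus N[B]|\ge2s$. Then $(A,B)$ is a hole, and each bag of
Lemma~\ref{lem:three} misses at least $2s$ vertices.

\emph{The algorithm.} In both steps, the conditional expectation of the objective, given
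some of the chosen vertices, is an explicit combination of values of $\psi$. The method
of conditional expectations therefore finds $A$ and $B$ in polynomial time.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

A tree decomposition assigns to each vertex $v$ a nonempty subtree $T_v$ of a tree $T$,
so that adjacent vertices have intersecting subtrees. Its bags are $W_t=\{v:t\in T_v\}$,
and its width is $\max_t|W_t|-1$. Deficit $k$ thus means width $n-k-1$. We write $H$ for
Shannon entropy in nats, and $[K]=\{1,\dots,K\}$.

\begin{lemma}[smooth decompositions; Bodlaender~\cite{Bodlaender}]\label{lem:smooth}
A graph of treewidth $w$ has a tree decomposition in which every bag has exactly $w+1$
vertices and adjacent bags share exactly $w$ vertices.
\end{lemma}

We call such a decomposition \emph{smooth}. One exists for every $w$ with
$\tw(G)\le w\le n-1$: add edges to $G$, one at a time, until the treewidth equals $w$.

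\begin{lemma}[orientations; Hakimi~\cite{Hakimi}]\label{lem:hakimi}
Let $D$ be an integer. If every vertex set $I$ of a graph spans at most $D|I|$ edges,
then the graph has an orientation with all out-degrees at most $D$.
\end{lemma}

\begin{lemma}[bounded differences; McDiarmid~\cite{McDiarmid}]\label{lem:mcdiarmid}
Let $Z$ be a function of $K$ independent random variables, and suppose that changing one
of them changes $Z$ by at most $1$. Then $\Pr(Z\ge\E Z+t)$ and $\Pr(Z\le\E Z-t)$ are both
at most $e^{-2t^2/K}$ for all $t>0$.
\end{lemma}

A \emph{local process} on the infinite $d$-regular tree gives each vertex $v$ a value
$X_v$ in a finite set. The value is computed from independent, identically distributed
seeds in a ball of fixed radius around $v$, by one measurable rule that is invariant
under isomorphisms.

\begin{lemma}[edge--vertex entropy inequality; \cite{BackhauszSzegedy}, see
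also~\cite{RahmanVirag}]\label{lem:entropy}
Every local process satisfies $\frac d2H(X_v,X_w)\ge(d-1)H(X_v)$ for an edge $vw$.
Equivalently, the mutual information satisfies $I(X_v;X_w)\le\frac2dH(X_v)$.
\end{lemma}

\section{Staircases in every host: the upper bound}\label{sec:upper}

\subsection{Staircases}

A \emph{staircase of order $k$} in $G$ consists of $2k$ distinct vertices
$a_1,\dots,a_k,b_1,\dots,b_k$ such that $a_ib_j\notin E(G)$ whenever $i+j\le k+1$. Let
$S_k$ be the graph on these $2k$ symbols whose edges are the pairs $a_ib_j$ with
$i+j\le k+1$.

\begin{lemma}[layout]\label{lem:layout}
If $G$ has a staircase of order $k$, then $\pw(G)\le n-k-1$.
\end{lemma}

\begin{proof}
For $0\le t\le k$, let $W_t$ consist of all vertices except $a_1,\dots,a_t$ and
$b_1,\dots,b_{k-t}$. Then $a_i$ occupies the bags $0,\dots,i-1$, the vertex $b_j$
occupies the bags $k-j+1,\dots,k$, and every other vertex occupies all bags. Two of these
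intervals are disjoint only for the pairs $a_ib_j$ with $i+j\le k+1$, and these pairs are
non-edges.
\end{proof}

\begin{lemma}[density of a staircase]\label{lem:staircase-density}
The graph $S_k$ has an orientation with all out-degrees at most $\rho k+2$.
\end{lemma}

\begin{proof}
Consider a set of $x$ symbols $a_i$ and $y$ symbols $b_j$, and put $z=x+y$ and
$\kappa=k+1$. The set spans the most edges if it consists of the first $x$ and the first
$y$ symbols. Of its $xy$ pairs, exactly $\frac12(z-\kappa)_+(z-\kappa+1)$ then have
$i+j>\kappa$. So it spans at most
\[
  \frac{z^2}4-\frac{(z-\kappa)_+^2}2
\]
edges. We claim that this is at most $\rho\kappa z$. For $z\le\kappa$ this holds because
$\rho>\frac14$. For $z>\kappa$, the difference between $\rho\kappa z$ and the bound is
$(z/2-\kappa/\sqrt2)^2\ge0$. Apply Lemma~\ref{lem:hakimi} with
$D=\lceil\rho\kappa\rceil\le\rho k+2$.
\end{proof}

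\subsection{The embedding lemma}

\begin{lemma}[embedding]\label{lem:embedding}
For all $\eps\in(0,\frac1{10}]$ and $\lambda>0$ there is $d_0$ such that the following
holds for $d_0\le d\le\lambda n$. Let $G$ be a $(d,\lambda)$-bounded random graph. Let
$F$ be a graph on $[K]$, where $u\le K\le8u$, that has an orientation with all
out-degrees at most $(1-3\eps)u$. With probability at least $1-e^{-2\eps^2K}$, there are
a set $I\subseteq[K]$ with $|I|\ge(1-3\eps)K$ and an injection $I\to V(G)$ that maps
every edge of $F[I]$ to a non-edge of $G$.
\end{lemma}

\begin{proof}
Call the vertices of $F$ \emph{slots}, and write $i\to j$ for the arcs of the
orientation. Since $n\ge d/\lambda$ and $K\ge u\ge(\ln d)/\lambda$, both $n$ and $K$ are
large when $d_0$ is. Put
\[
  q=\lfloor n/K\rfloor\ge\frac d{9\ln d},\qquad\tau=(1-\eps)\ln d .
\]
For distinct vertices $\varphi=(\varphi_1,\dots,\varphi_K)$, call slot $i$ \emph{heavy}
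if
\[
  L_i(\varphi)=\sum_{j:\,i\to j}\ell_{\varphi_i\varphi_j}>\tau ,
\]
and \emph{light} otherwise. This depends on the intensities only, not on the outcome
of~$G$.

\emph{Step 1: few slots are heavy.} Let $\varphi$ be a uniformly random tuple of distinct
vertices. Given $\varphi_i$, the sum $L_i$ has at most $(1-3\eps)u$ terms. They are
sampled without replacement from $n-1$ numbers in $[0,\lambda]$ whose total is at most
$d$. The conditional mean is therefore at most
$(1-3\eps)ud/(n-1)\le(1-2\eps)\ln d$. Distinct terms have nonpositive covariance, so the
conditional variance is at most $\lambda\ln d$. By Chebyshev's inequality,
\[
  \Pr(i\text{ is heavy})\le\frac{\lambda}{\eps^2\ln d}\le\frac\eps2 .
\]
By Markov's inequality, at most $\eps K$ slots are heavy with probability at least
$\frac12$.

One way to sample $\varphi$ is to choose disjoint classes $V_1,\dots,V_K$ of size $q$
uniformly at random, and then $\varphi_i\in V_i$ uniformly. So we can fix classes for
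which the set
\[
  \Phi=\{\varphi\in V_1\times\dots\times V_K:\ \varphi\text{ has at most }\eps K
  \text{ heavy slots}\}
\]
has at least $\frac12q^K$ elements.

\emph{Step 2: the second moment.} For $\varphi\in\Phi$, let $P_\varphi$ be the set of
pairs $\varphi_i\varphi_j$ with $i\to j$ and $i$ light. For a set $P$ of pairs, let
$\ell(P)$ be its total intensity. Define
\[
  X=\sum_{\varphi\in\Phi}e^{\ell(P_\varphi)}\,\ind\{P_\varphi\cap E(G)=\emptyset\}.
\]
By independence of the edges,
\[
  \E X=|\Phi|,\qquad
  \E X^2=\sum_{\varphi,\varphi'\in\Phi}e^{\ell(P_\varphi\cap P_{\varphi'})}.
\]
Suppose that a pair $\varphi_i\varphi_j\in P_\varphi$, with $i\to j$, also lies in
$P_{\varphi'}$. The classes are disjoint, so $\varphi'_i=\varphi_i$. Since $i$ is light
for $\varphi$, the pairs of $P_\varphi$ that come from arcs leaving $i$ have total
intensity at most $\tau$. Therefore
\[
  \ell(P_\varphi\cap P_{\varphi'})\le\tau\,|\{i:\varphi_i=\varphi'_i\}| .
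\]
Summing over all $\varphi'\in V_1\times\dots\times V_K$ gives
$\E X^2\le|\Phi|(q-1+e^\tau)^K$. Since $e^\tau/q\le9d^{-\eps}\ln d\le\eps^2$, the
Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:second-moment}
  \Pr(X>0)\ge\frac{(\E X)^2}{\E X^2}\ge\frac12\Bigl(1+\frac{e^\tau}q\Bigr)^{-K}
  \ge\frac12e^{-\eps^2K}>e^{-2\eps^2K}.
\end{equation}

\emph{Step 3: concentration.} Let $Z$ be the largest size of a set $I$ of slots for which
some vertices $\varphi_i\in V_i$, $i\in I$, map all edges of $F[I]$ to non-edges. If
$X>0$, then the light slots of some $\varphi\in\Phi$ form such a set, and
$Z\ge(1-\eps)K$.

Let the $i$th block of variables consist of the pairs between $V_i$ and
$V_1\cup\dots\cup V_{i-1}$. The $K$ blocks are independent and determine $Z$. Changing
block $i$ changes $Z$ by at most $1$, because slot $i$ can be dropped from $I$. By
Lemma~\ref{lem:mcdiarmid}, $\Pr(Z\ge\E Z+\eps K)\le e^{-2\eps^2K}$. Together
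with~\eqref{eq:second-moment}, this forces $\E Z\ge(1-2\eps)K$. The lower tail bound of
the same lemma now gives $\Pr(Z<(1-3\eps)K)\le e^{-2\eps^2K}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}\ref{it:upper}}

Let $\eps\le\frac1{10}$ and $k=\lfloor(2+\sqrt2)(1-4\eps)u\rfloor$. For large $d_0$ we
have $u\le2k\le8u$ and $\rho k+2\le(1-3\eps)u$. By Lemma~\ref{lem:staircase-density},
Lemma~\ref{lem:embedding} applies to $F=S_k$. With probability at least
$1-e^{-2\eps^2u}$, it embeds all of $S_k$ except for $m_1$ symbols $a_i$ and $m_2$
symbols $b_j$, where $m_1+m_2\le6\eps k$.

Put $k'=k-m_1-m_2$, and keep the first $k'$ embedded vertices of each sequence. The $i$th
vertex of the first sequence had index at most $i+m_1$, and the $j$th vertex of the
second had index at most $j+m_2$. If $i+j\le k'+1$, these indices sum to at most $k+1$.
So we have a staircase of order $k'\ge(1-6\eps)k$, and Lemma~\ref{lem:layout} gives
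\[
  \pw(G)\le n-k'-1\le n-(2+\sqrt2)(1-10\eps)u .
\]
Rescaling $\eps$ completes the proof. \qed

\begin{remark}[bandwidth and separators]\label{rem:separators}
Order the vertices as $a_1,\dots,a_k$, then the vertices outside the staircase, then
$b_k,\dots,b_1$. This ordering has bandwidth at most $n-k-1$, so
Theorem~\ref{thm:main}\ref{it:upper} also holds for bandwidth.

Lemma~\ref{lem:embedding}, applied to a complete bipartite graph, gives a hole with both
sides of size $(2-\eps)u$. Thus $G(n,p)$ has a perfectly balanced separator with at most
$n-(4-2\eps)u$ vertices. By Theorem~\ref{thm:main}\ref{it:lower}, its treewidth is larger
than this by about $(2-\sqrt2)u$.
\end{remark}

\section{Trees do not help: the lower bound}\label{sec:lower}

\subsection{A dense pattern in every tree decomposition}

Two vertices are \emph{separated} by a decomposition if their subtrees are disjoint.
Separated vertices are non-adjacent.

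\begin{lemma}[dense pattern]\label{lem:dense}
In a smooth tree decomposition of deficit $k\ge1$, the tree has $k$ edges, and there is a
set $W$ of at least $k$ vertices that contains at least $\lfloor\rho k\rfloor\,|W|$
separated pairs.
\end{lemma}

\begin{proof}
Root $T$ at a centroid $o$, so that each component of $T-o$ has at most half of the
nodes. For a node $t\ne o$ with parent $t^-$, let $x_t$ be the unique vertex of
$W_t\setminus W_{t^-}$ and let $y_t$ be the unique vertex of $W_{t^-}\setminus W_t$. The
\emph{top} of a vertex is the node of its subtree closest to $o$. The top of $x_t$ is
$t$, so $t\mapsto x_t$ is a bijection from the non-root nodes to the $k$ vertices outside
$W_o$. Hence $T$ has $k$ edges. The vertices $y_t$ need not be distinct, and some of them
may also be of the form $x_{t'}$.

Let $s(t)$ be the number of descendants of $t$, including $t$ itself. Sums over $t$ run
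over the non-root nodes. Put $\theta=\lfloor\rho k\rfloor$ and
\[
  W=\{x_t:t\ne o\}\cup\{y_t:t\ne o,\ s(t)\ge\theta\}.
\]

\emph{Two kinds of separated pairs.} If neither of $t,t'$ is a descendant of the other,
then $x_t$ and $x_{t'}$ are separated. The number of these pairs is
\[
  \binom k2-\sum_t\bigl(s(t)-1\bigr)=\binom{k+1}2-\sum_ts(t).
\]
The subtree of $y_t$ contains $t^-$ but not $t$, so it contains no descendant of $t$.
Hence $y_t$ is separated from $x_{t'}$ for each of the $s(t)$ descendants $t'$ of $t$.

All these pairs are distinct. In a pair $\{y_t,x_{t'}\}$ of the second kind, the top of
$y_t$ is a proper ancestor of the top $t'$ of $x_{t'}$. So the pair is not of the first
kind, and it determines $t'$. It also determines $t$, as the node that follows the
subtree of $y_t$ on the path from $o$ to $t'$.

Let $M$ be the number of separated pairs in $W$. We have shown that
\[
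  M\ge\binom{k+1}2-\sum_{t:\,s(t)<\theta}s(t),\qquad
  |W|\le k+|\{t:s(t)\ge\theta\}| .
\]
Consequently,
\begin{equation}\label{eq:excess}
  M-\theta|W|\ \ge\ \binom{k+1}2-\theta k-\sum_t\min\{s(t),\theta\}
  \ =\ \binom{k+1}2-2\theta k+\sum_t\bigl(\theta-s(t)\bigr)_+ .
\end{equation}

\emph{Small subtrees.} Let $1\le j\le\theta-1$, so that $j\le\frac{k-1}2$. We claim that
at least $2j$ non-root nodes have $s(t)\le j$. Let $m_1,m_2,\dots$ be the sizes of the
components of $T-o$. They sum to $k$, and each is at most $\frac{k+1}2$. In the $i$th
component, the first $\min\{m_i,j\}$ nodes in post-order have $s(t)\le j$. So it suffices
to check that $\sum_i\min\{m_i,j\}\ge2j$.
\begin{itemize}
\item If two components have size at least $j$, this is clear.
\item If exactly one does, the others contribute their total size, which is at least
  $\frac{k-1}2\ge j$.
\item If none does, the sum is $k\ge2j$.
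\end{itemize}
It follows that
\[
  \sum_t\bigl(\theta-s(t)\bigr)_+=\sum_{j=1}^{\theta-1}|\{t:s(t)\le j\}|
  \ge\theta(\theta-1).
\]
Substituting into~\eqref{eq:excess},
\[
  M-\theta|W|\ \ge\ \Bigl(\frac{k^2}2-2\theta k+\theta^2\Bigr)+\Bigl(\frac k2-\theta\Bigr).
\]
The first bracket is a quadratic in $\theta$ whose smaller root is $\rho k$. Since
$\theta\le\rho k<k/2$, both brackets are nonnegative.
\end{proof}

\subsection{Reduction to boundedly many types}

Specifying the tree and all subtrees can take on the order of $\ln k$ nats per vertex.
For constant $d$ this is far more than the $\ln d$ that a union bound can afford. The
next lemma lowers the cost to a constant and loses only a small part of the density.

\begin{lemma}[types]\label{lem:types}
Let $1\le r\le k\le n-1$ be integers, and suppose that $\tw(G)\le n-k-1$. Then there are
a set $W$ of at least $k$ vertices and a map $\sigma\colon W\to2^{[r]}$ with the
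following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Distinct vertices $x,y\in W$ with $\sigma(x)\cap\sigma(y)=\emptyset$ are
  non-adjacent.
\item There are at least $(\rho k-1-18k/r)\,|W|$ such pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth decomposition of deficit $k$ and the set $W$ of Lemma~\ref{lem:dense}. The
tree has a closed walk of length $2k$ that visits every node. Cut this walk into $r$
segments, each of length at most $m=\lceil2k/r\rceil\le3k/r$. They trace subtrees
$Q_1,\dots,Q_r$, each with at most $m$ edges, that together cover all nodes. Let
$\sigma(x)=\{i:T_x\cap Q_i\ne\emptyset\}$. Disjoint types imply disjoint subtrees, which
gives~(i).

Suppose that $x$ and $y$ are separated and that $i\in\sigma(x)\cap\sigma(y)$. Then $T_x$
meets $Q_i$ but does not contain it. So some edge of $Q_i$ has exactly one end in $T_x$,
and $x$ is one of the two vertices exchanged along that edge. The same holds for $y$. At
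most $2m$ vertices are exchanged along edges of $Q_i$, so at most $2m^2$ pairs arise from
each $i$. In total, at most $2rm^2\le18k^2/r\le(18k/r)|W|$ separated pairs have
intersecting types. Subtracting them from the bound of Lemma~\ref{lem:dense} gives~(ii).
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main}\ref{it:lower} and
Corollary~\ref{cor:worst}}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:lower}]
Let $\eps\le\frac1{10}$, $r=\lceil70/\eps\rceil$ and
$k=\lceil(2+\sqrt2)(1+3\eps)u\rceil$. For large $d_0$ we have $r\le k\le n-1$. Since
$18/r\le\eps\rho$ and $d/n\le\lambda$,
\[
  \frac dn\Bigl(\rho k-1-\frac{18k}r\Bigr)\ \ge\ (1-\eps)(1+3\eps)\ln d-\lambda
  \ \ge\ (1+\eps)\ln d .
\]
Fix a set $W$ of size $w\ge k$ and a map $\sigma$ with property~(ii) of
Lemma~\ref{lem:types}. Each pair is a non-edge with probability $e^{-d/n}$, so
property~(i) holds with probability at most $d^{-(1+\eps)w}$. Since $w\ge k\ge n/d$, the
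number of choices for $(W,\sigma)$ is at most $\binom nw2^{rw}\le(2^red)^w$. Hence, for
large $d_0$,
\[
  \Pr\bigl(\tw(G)\le n-k-1\bigr)\le\sum_{w\ge k}\bigl(2^re\,d^{-\eps}\bigr)^w\le2^{1-k}.
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:worst}]
The upper bounds follow from Theorem~\ref{thm:all}. For the lower bounds, let
$\eps\le\frac1{10}$ and take $G=G(n,p)$ with $p=1-e^{-(1-\eps)d/n}$. By
Theorem~\ref{thm:main}\ref{it:lower}, with probability more than $\frac12$,
\[
  \tw(G)\ge n-(2+\sqrt2+\eps)\frac{u}{1-\eps}.
\]
By the Chernoff bound, a given vertex has degree above $d$ with probability at most
$e^{-\eps^2d/2}$. So with probability at least $\frac12$ there are at most
$2ne^{-\eps^2d/2}\le\eps u$ such vertices. Fix an outcome with both properties, and
delete all edges at these vertices. The new graph has maximum degree at most $d$. Its
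treewidth is smaller by at most $\eps u$, since the affected vertices can be put into
every bag. Rescale $\eps$.
\end{proof}

\section{The limit of local algorithms}\label{sec:local}

Throughout this section, $\mu=\frac{\ln d}d$.

\subsection{A rule with three bags}

\begin{proof}[Proof of Theorem~\ref{thm:local}\ref{it:local-upper}]
Let $\eps<1$ and $a=(1-\eps)\mu$. Put each vertex into $A$ independently with probability
$a$. Put each vertex $v\notin N[A]$ into $B$ independently with probability
$b_v=a(1-a)^{-\deg v-1}$. For large $d$ we have
$(1-a)^{d+1}\ge d^{-1+\eps/2}\ge2a$, so $b_v\le b:=d^{-\eps/2}\ln d$, which tends to $0$.
The pair $(A,B)$ is a hole, and we use the bags of Lemma~\ref{lem:three}. The bags that
contain a vertex are determined by the seeds within distance $2$ of it.

For every vertex $v$ we have $\Pr(v\in A)=\Pr(v\in B)=a$, and
$\Pr(v\notin N[A])\ge(1-a)^{d+1}\ge2a$. Conditioning on $A$ and applying Jensen's
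inequality,
\[
  \Pr(v\notin N[B])=\E\prod_{w\in N[v]}\bigl(1-b_w\ind\{w\notin N[A]\}\bigr)
  \ge\exp\Bigl(-\frac{(d+1)a}{1-b}\Bigr)\ge d^{-1+\eps/2}\ge2a .
\]
So each vertex is missing from each bag with probability at least $2a$. Rescale $\eps$.
\end{proof}

\subsection{Three classes that avoid each other}

Call a local process with values in $\{0,1,2,3\}$ \emph{separating} if, almost surely, no
edge joins two different nonzero values.

\begin{lemma}[three classes]\label{lem:three-classes}
Let $\eps\in(0,1]$ and let $d$ be sufficiently large in terms of $\eps$. For every
separating local process $X$ on the $d$-regular tree, the densities $a_i=\Pr(X_v=i)$
satisfy $a_i+a_j<(1+\eps)\mu$ for some distinct $i,j\in\{1,2,3\}$.
\end{lemma}

\begin{proof}
Suppose that all three sums are at least $(1+\eps)\mu$. If some $a_i$ exceeds
$(1+\eps)\mu$, change values $i$ to $0$ by independent coin flips so that
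$a_i=(1+\eps)\mu$. The process remains local and separating, and all three sums remain at
least $(1+\eps)\mu$. So we may assume that $a=a_1+a_2+a_3$ lies in $[\mu,6\mu]$. Put
\[
  \delta=\frac{\eps\mu}2,\qquad M=\Bigl\lceil\frac{60}{\eps^2}\Bigr\rceil+2,\qquad
  \alpha=a+(M-1)\delta .
\]
For large $d$ we have $\alpha\le\frac12$.

\emph{A sequence of copies.} We construct copies $X^1,\dots,X^M$ of $X$ that together
form a local process. Let $J_v$ be the least $j$ with $X^j_v\ne0$, or $\infty$ if there
is none. We arrange that
\begin{equation}\label{eq:new-mass}
  \Pr(J_v=j)=\delta\qquad(2\le j\le M).
\end{equation}
Let $X^1=X$. To obtain $X^j$, replace each seed used for $X^{j-1}$ by a fresh one,
independently with probability $z$, and apply the rule again. The rule has finite radius,
so $\Pr(J_v=j)$ is a continuous function of $z$. At $z=0$ it is $0$. At $z=1$ the new
copy is independent of the earlier ones, so the value is
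$a\Pr(J_v\ge j)\ge a/2\ge\delta$. Some $z\in[0,1]$ therefore
gives~\eqref{eq:new-mass}. Write $\mathbf X=(X^1,\dots,X^M)$.

\emph{Entropy at a vertex.} The vector $\mathbf X_v$ is nonzero with probability
$\alpha\ge1/d$ and takes at most $4^M$ values. Hence
\begin{equation}\label{eq:vertex-entropy}
  H(\mathbf X_v)\le\alpha\Bigl(\ln\frac1\alpha+1+M\ln4\Bigr)
  \le\Bigl(1+\frac\eps4\Bigr)\alpha\ln d
\end{equation}
for large $d$.

\emph{Information across an edge.} Say that two vectors \emph{clash} if they have
different nonzero entries in some coordinate. For an edge $vw$, the vectors
$\mathbf X_v$ and $\mathbf X_w$ almost surely do not clash. Let $\beta$ be the
probability that two independent copies $\mathbf x,\mathbf x'$ of $\mathbf X_v$ clash.
Mutual information is the relative entropy of the joint law with respect to the product
law. The joint law is supported on a set of product measure $1-\beta$, so
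\[
  I(\mathbf X_v;\mathbf X_w)\ge-\ln(1-\beta)\ge\beta .
\]

Let $J$ and $J'$ be the first nonzero coordinates of $\mathbf x$ and $\mathbf x'$. For
$2\le j\le M$, consider the event that $J=j$, that $J'<j$, and that $\mathbf x$ and
$\mathbf x'$ clash in coordinate $j$. Given $\mathbf x$ with $J=j$, the $j$th entry of
$\mathbf x'$ is nonzero and different from that of $\mathbf x$ with probability at least
$(1+\eps)\mu$. Excluding the case $J'=j$ costs at most $\delta$. So the event has
probability at least $\delta((1+\eps)\mu-\delta)=\delta\mu(1+\frac\eps2)$. These $M-1$
events and their mirror images, in which $\mathbf x$ and $\mathbf x'$ are exchanged, are
pairwise disjoint. Hence
\begin{equation}\label{eq:clash}
  \beta\ge2(M-1)\,\delta\mu\Bigl(1+\frac\eps2\Bigr).
\end{equation}

\emph{The contradiction.} Lemma~\ref{lem:entropy}, \eqref{eq:vertex-entropy}
and~\eqref{eq:clash} give
\[
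  (M-1)\,\delta\Bigl(1+\frac\eps2\Bigr)
  \le\Bigl(1+\frac\eps4\Bigr)\bigl(6\mu+(M-1)\delta\bigr).
\]
Thus $(M-1)\delta\eps/4\le7.5\mu$, that is, $M-1\le60/\eps^2$. This contradicts the
choice of $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}\ref{it:local-lower}}

Fix a local rule with tree $T$ and radius $R$, and a finite $d$-regular graph of girth at
least $2R+3$. In this graph, the balls around the two ends of an edge are arranged as in
the $d$-regular tree. So the rule defines a local process $(T_v)$ on the $d$-regular tree
in which adjacent vertices almost surely have intersecting subtrees. On the finite graph,
$\E|W_t|/n$ equals the probability $\Pr(t\in T_v)$ for this process.

Let $\eps\le1$ and $m=(1+\eps)\mu$. We show that $\Pr(t\notin T_v)<2m$ for some node $t$,
which proves the theorem after rescaling $\eps$. Suppose otherwise. For an edge $st$ of
$T$, let $a(t,s)$ be the probability that $T_v$ lies in the component of $T-t$ that
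contains $s$. We call this the \emph{mass} of that component. For every $t$, the masses
of the components of $T-t$ sum to at least $2m$.

\emph{Every node has a component of mass at least $m$.} Suppose that all components of
$T-t$ have mass less than $m$. Starting from single components, merge two groups whenever
their total mass is less than $m$. At the end, every group has mass less than $m$, and
any two groups together have mass at least $m$. There are at least three groups, since
the total mass is at least $2m$. Choose three of them. Give $v$ the value $i$ if $T_v$
lies in the $i$th chosen group, and the value $0$ otherwise. This is a separating local
process, and it contradicts Lemma~\ref{lem:three-classes}.

\emph{Two nodes point at each other.} Let each node $t$ point to a neighbor $s$ with
$a(t,s)\ge m$. The tree has more nodes than edges, so some edge $st$ has both
$a(t,s)\ge m$ and $a(s,t)\ge m$. Delete this edge from $T$. Give $v$ the value $1$ if
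$T_v$ lies entirely on the side of $s$, the value $2$ if it lies entirely on the side of
$t$, and the value $0$ otherwise. This separating process has $a_1,a_2\ge m$ and $a_3=0$,
which again contradicts Lemma~\ref{lem:three-classes}. \qed

\section{Conclusion and open problems}\label{sec:conclusion}

At large degree, the best deficit is of order $\frac{\ln d}dn$. The constant is
$2+\sqrt2$ for the worst random graph with independent edges of small probability, and it
is $2$ for local algorithms. In both cases paths do as well as trees. Three questions
remain.

\paragraph{The constant for all graphs.} Theorem~\ref{thm:main}\ref{it:upper} shows that
drawing edges independently with small probabilities cannot produce graphs of larger
width than $G(n,p)$, to second order. We expect that no other construction can either.

\begin{conjecture}[extremality of random graphs]\label{conj:extremal}
For every $\eps>0$ and every sufficiently large $d$, every graph of maximum degree at
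most $d$ has pathwidth at most $n-(2+\sqrt2-\eps)u+o(n)$.
\end{conjecture}

The conjecture would make the worst-case constants of treewidth and pathwidth equal. Any
constant above $2$ needs a new idea. By Theorem~\ref{thm:local} it cannot come from a
local rule. It would also give, in every graph of maximum degree $d$, a hole with both
sides larger than $u$ by a constant factor, which is more than the argument of
K\H{o}v\'ari, S\'os and Tur\'an provides.

\paragraph{Less randomness.} The bound~\eqref{eq:percolation} exceeds the constant $2$
when a third of the edges of an arbitrary graph are deleted at random. Is every positive
deletion probability enough?

\paragraph{Fixed degree.} For fixed $d$, our bounds leave a gap of $o_d(1)\,u$ between
the treewidth and the pathwidth of $G(n,d/n)$. Do the two differ by only $o(n)$?

\end{document}
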